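\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\BBB}{\mathcal{B}}

\begin{document}

\title{A short proof that h-homogeneity is productive}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Medini's theorem that a product of h-homogeneous spaces is h-homogeneous whenever each factor is zero-dimensional or, more generally, has a $\pi$-base of clopen sets. In the non-pseudocompact case, a non-empty clopen set absorbs its complement. In the pseudocompact case, it can be enlarged to the whole product one coordinate at a time, without changing its topological type. Neither Glicksberg's theorem nor any compactification is needed.
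\end{abstract}

\maketitle

No separation axioms are assumed in this note. We write $\cong$ for ``is homeomorphic to'' and $\oplus$ for the topological sum, and we give $\omega$ and $2$ the discrete topology. A \emph{clopen copy} of $E$ in $X$ is a closed and open subset of $X$ that is homeomorphic to $E$. A \emph{$\pi$-base} is a family of non-empty open sets such that each non-empty open set contains one of them.

\begin{definition}
We call $X$ \emph{h-homogeneous} if $C\cong X$ for every non-empty clopen $C\subseteq X$.
\end{definition}

A sequence $\langle A_n:n\in\omega\rangle$ of subsets of $X$ is \emph{discrete} if each point of $X$ has a neighborhood that meets $A_n$ for at most one $n$. If the terms of a discrete sequence are clopen, then their union is clopen and is their topological sum. For brevity, call $X$ \emph{wide} if it has a discrete sequence of non-empty open subsets. It is well known that a Tychonoff space is wide exactly when it is not pseudocompact. This fact serves only to match our statements with those in the literature, and no proof below depends on it.

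\section{The product theorem}

Terada showed that a product of zero-dimensional h-homogeneous spaces is h-homogeneous when it is either compact or non-pseudocompact (see Theorem 3.3 in \cite{terada}). Medini settled the remaining case, and weakened zero-dimensionality to the existence of a $\pi$-base of clopen sets (see Theorem 13 and Corollary 14 in \cite{medini}). His proof, which is the only one we know of, applies Glicksberg's theorem on the \v{C}ech-Stone compactification of a product \cite{glicksberg} to write the clopen subsets of a pseudocompact product as finite unions of rectangles. It then makes the rectangles clopen and disjoint, and treats in turn two, finitely many and infinitely many factors. The argument below needs no finite decomposition and handles all index sets at once.

We begin with Terada's criterion (see Theorem 2.4 in \cite{terada} and Theorem 2 in \cite{medini}). In Appendix A of \cite{medini} it is proved by a back-and-forth construction. Here we use only the identity $E\oplus(\omega\times E)\cong\omega\times E$, in the manner of the Eilenberg swindle.

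\begin{theorem}[Terada]\label{wide}
Assume that $X$ is wide and that every non-empty open subset of $X$ contains a clopen copy of $X$. Then $X$ is h-homogeneous.
\end{theorem}

\begin{proof}
Given a non-empty clopen $C\subseteq X$, set $E=X\setminus C$. Every non-empty open set contains a clopen copy of $X$, hence one of $E$. Placing a clopen copy of $E$ inside each term of a discrete sequence of non-empty open sets, we obtain a clopen copy of $\omega\times E$ in $X$. Since $C$ contains a clopen copy of $X$, it follows that $C\cong(\omega\times E)\oplus R$ for some space $R$. Thus
$$
X\cong E\oplus C\cong E\oplus(\omega\times E)\oplus R\cong(\omega\times E)\oplus R\cong C,
$$
as desired.
\end{proof}

Given $C\subseteq Y\times Z$ and $z\in Z$, write $C_z=\{y\in Y:(y,z)\in C\}$. These sections are clopen whenever $C$ is. The next lemma is not new. It is the two-valued case of the classical equicontinuity property of continuous functions on a pseudocompact product, and the idea of choosing rectangles recursively goes back to Glicksberg \cite{glicksberg} and Frol\'{\i}k \cite{frolik}. For clopen sets, a complete proof takes only a few lines.

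\begin{lemma}\label{sections}
Assume that $Y\times Z$ is not wide. If $C\subseteq Y\times Z$ is clopen then the map $z\mapsto C_z$ is locally constant.
\end{lemma}

\begin{proof}
Suppose that this map is constant on no neighborhood of some $p\in Z$. The symmetric difference $D=C\mathbin{\triangle}(C_p\times Z)$ is then a clopen set that misses $Y\times\{p\}$ but meets $Y\times W$ for every neighborhood $W$ of $p$.

Let $W_0=Z$. Given an open neighborhood $W_n$ of $p$, pick $(y,z)\in D$ with $z\in W_n$. Since $(y,p)\notin D$ and $D$ is clopen, there are open sets $U_n\ni y$, $V_n\ni z$ and $W_{n+1}\ni p$ such that
$$
V_n\cup W_{n+1}\subseteq W_n,\qquad U_n\times V_n\subseteq D,\qquad (U_n\times W_{n+1})\cap D=\varnothing.
$$
If $n<m$ then $V_m\subseteq W_{n+1}$, so $U_n\times V_m$ misses $D$.

We claim that $\langle U_n\times V_n:n\in\omega\rangle$ is discrete, which contradicts the hypothesis. The complement of $D$ is open and meets no term. Each point of $D$ has a neighborhood $U\times V\subseteq D$. If $U\times V$ met both $U_n\times V_n$ and $U_m\times V_m$ with $n<m$, then it would meet $U_n\times V_m$, which misses $D$.
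\end{proof}

\begin{corollary}\label{fill}
Assume that $Y\times Z$ is not wide and that $Y$ is h-homogeneous. Let $C\subseteq Y\times Z$ be clopen, and let $P$ be its projection to $Z$. Then $P$ is clopen and $C\cong Y\times P$.
\end{corollary}

\begin{proof}
For each clopen $A\subseteq Y$, let $Z_A=\{z\in Z:C_z=A\}$. These sets are pairwise disjoint, they cover $Z$, and they are open by Lemma \ref{sections}. Hence $P=\bigcup_{A\neq\varnothing}Z_A$ is clopen, and
$$
C=\bigoplus_{A\neq\varnothing}(A\times Z_A)\cong\bigoplus_{A\neq\varnothing}(Y\times Z_A)=Y\times P
$$
by the h-homogeneity of $Y$.
\end{proof}

Applying Corollary \ref{fill} to one coordinate after another gives the pseudocompact case (see Theorem 12 in \cite{medini}). As in \cite{medini}, this case requires no $\pi$-bases.

\begin{theorem}[Medini]\label{notwide}
Let $X=\prod_{i\in I}X_i$ be a product of h-homogeneous spaces. If $X$ is not wide then $X$ is h-homogeneous.
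\end{theorem}

\begin{proof}
For $C\subseteq X$ and $i\in I$, let $S_i(C)$ be the set of points that agree with some point of $C$ at all coordinates other than $i$. Corollary \ref{fill}, with $Y=X_i$ and $Z=\prod_{j\neq i}X_j$, says that if $C$ is clopen then $S_i(C)$ is clopen and $C\cong S_i(C)$.

A non-empty clopen set $C$ contains a non-empty basic open set, which restricts only finitely many coordinates $i_1,\ldots,i_n$. Therefore $C\cong S_{i_n}(\cdots S_{i_1}(C)\cdots)=X$.
\end{proof}

\begin{theorem}[Medini]\label{main}
Let $X=\prod_{i\in I}X_i$ be a product of h-homogeneous spaces, each having a $\pi$-base of clopen sets. Then $X$ is h-homogeneous.
\end{theorem}

\begin{proof}
Every non-empty open subset of $X$ contains a set $\prod_{i\in I}B_i$, where each $B_i$ is non-empty and clopen in $X_i$, and $B_i=X_i$ for all but finitely many $i$. Since $B_i\cong X_i$ for each $i$, this set is a clopen copy of $X$. So Theorem \ref{wide} applies if $X$ is wide, and Theorem \ref{notwide} applies if it is not.
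\end{proof}

\begin{corollary}[Medini]
Every product of zero-dimensional h-homogeneous spaces is h-homogeneous.
\end{corollary}

\begin{remark}
Medini asked in \cite{medini} whether the corollary holds without zero-dimensionality. Our proof does not decide this, because it uses the $\pi$-bases when the product is wide.
\end{remark}

\section{An application}

Corollary \ref{fill} requires only one factor to be h-homogeneous, and this yields a companion to Theorem \ref{wide}. The last step of its proof is a shortened form of a computation of Motorov (see the proof of Theorem 15 in \cite{medini}).

\begin{theorem}\label{onefactor}
Assume that $X=Y\times Z$, where $Y$ is h-homogeneous and disconnected. If every non-empty open subset of $X$ contains a clopen copy of $X$ then $X$ is h-homogeneous.
\end{theorem}

\begin{proof}
By Theorem \ref{wide}, we may assume that $X$ is not wide. Given a non-empty clopen $C\subseteq X$, set $E=X\setminus C$. By Corollary \ref{fill}, we have $E\cong Y\times P$ for some $P$. The assumptions on $Y$ give $Y\cong Y\oplus Y$, so $E\cong E\oplus E$. Since $C$ contains a clopen copy of $X$, we can write $C\cong E\oplus R$. Thus $X\cong E\oplus C\cong E\oplus E\oplus R\cong E\oplus R\cong C$.
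\end{proof}

In particular, the following result also has a proof that avoids Glicksberg's theorem. It is essentially due to Motorov for compact spaces, and to Medini in general (see Theorem 15 in \cite{medini}).

\begin{corollary}[Motorov, Medini]
Let $\BBB$ be a $\pi$-base of clopen sets for a space $T$, and let $\kappa$ be an infinite cardinal. Then $X=(T\times 2\times\prod\BBB)^\kappa$ is h-homogeneous.
\end{corollary}

\begin{proof}
View $X$ as a product in which $T$, $2$ and each member of $\BBB$ occur $\kappa$ times. Every non-empty open subset of $X$ contains a clopen set obtained by shrinking finitely many factors, each to a member of $\BBB$ or (for the factors $2$) to a point. This set is homeomorphic to $X$, because each of the original factors still occurs $\kappa$ times. Finally, the Cantor set $2^\omega$ is a disconnected h-homogeneous factor of $X$, so Theorem \ref{onefactor} applies.
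\end{proof}

\end{document}
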